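# Order reduction and its removal in hyperbolic-parabolic splitting of the compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compressible Navier–Stokes–Fourier equations are often integrated by alternating between the Euler equations and a parabolic system for velocity and temperature. Strang's version of this splitting is formally of second order. We determine its actual order in a bounded domain with insulated no-slip walls. As long as the substeps remain bounded and away from vacuum and zero temperature, the method converges in $L^2$ with order 3/4. This order is sharp unless the normal derivative of the pressure vanishes identically on the wall. We then modify the splitting by explicit source terms supported in an arbitrarily thin, fixed strip along the wall. For every smooth solution and all sufficiently small step sizes, the modified scheme is well defined and converges with order two in $H^1$, in all unknowns. This result needs no a priori assumption on the numerical solution.

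## 1. Introduction

Good solvers for inviscid gas dynamics and good solvers for viscous diffusion have little in common. It is therefore attractive to treat the two parts of the compressible Navier–Stokes equations separately. This approach was used by Demkowicz, Oden and Rachowicz [7]. It underlies the invariant domain preserving method of Guermond, Maier, Popov and Tomas [11] and the discontinuous Galerkin schemes of Liu and Zhang [14]. The latter two works employ Strang splitting, whose order is formally two.

The convergence theory is much less developed. For incompressible flow in the whole space, Beale and Majda [3] proved second order for Strang splitting. In bounded domains, Beale and Greengard [2] proved first order for the Euler–Stokes splitting. Scalar equations with a Burgers nonlinearity are treated in [12]. For compressible flow, [11] establishes conservation and positivity, while the solvability of the continuous substeps and their mutual compatibility are stated as assumptions. To our knowledge, no convergence rate has been proved for this splitting in the presence of walls.

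The difficulty can be seen from a formal argument. On a no-slip wall, the pressure gradient is balanced by the viscous force. The splitting separates these two forces, and neither vanishes on the wall. With step size $\tau$, this produces a velocity layer of amplitude $\tau$ and width $\sqrt\tau$. The divergence of this layer has size $\sqrt\tau$, and it accumulates in the density, which is not subject to diffusion. One thus expects an $L^2$ error of size $\tau^{3/4}$. The effect resembles the pressure layer of projection methods [8]. In addition, the data passed to the Euler step violate the compatibility conditions of the Euler equations, so this step has no smooth solution in general.

We prove that 3/4 is indeed the order of the classic scheme (Theorems 4.2 and 4.6), and we construct a scheme of order two (Theorem 4.3). The construction uses the technique of Einkemmer and Ostermann [9, 10], who avoid order reduction for diffusion-reaction equations by adding a correction to one partial flow and subtracting it from the other. Related corrections were tested numerically for gradient dependent nonlinearities in [16] and analyzed for one-dimensional linear Schrödinger equations in [4].

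In our problem the nondiffusive flow is a quasilinear hyperbolic system with a characteristic boundary. We choose the correction so that, near the wall, this flow leaves velocity and temperature unchanged. All compatibility conditions then hold. However, the correction contains the gradient of the density and appears to lose a derivative in each step. The main work is to show that it does not.

Section 2 introduces the model problem and section 3 the two schemes. The error analysis occupies section 4. Section 5 comments on implementation.

Throughout, $c$ and $C$ are positive constants independent of $\tau$ and of the step number $n$, and $t_n=n\tau$. We write $\|f\|_k^2=\sum_{j\le k}\|\nabla^jf\|_{L^2(\Omega)}^2$. The step size is always taken sufficiently small.

## 2. Model problem

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary and outer normal $\nu$. (The proofs also apply in two dimensions.) We consider an ideal gas with density $\rho$, velocity $u$, temperature $\theta$, unit specific heat, and pressure $p=R\rho\theta$, where $R=\gamma-1>0$. With $w=(u,\theta)$ and $y=(\rho,w)$, the equations read

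$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho\,\partial_tw+N(\rho,w)=\mathcal M(w),\qquad Bw:=(u,\partial_\nu\theta)|_{\partial\Omega}=0. \tag{2.1}
$$

The inviscid and viscous terms are

$$
N(\rho,w)=\big(\rho u\cdot\nabla u+\nabla p,\ \rho u\cdot\nabla\theta+p\operatorname{div}u\big),\qquad \mathcal M(w)=Lw+(0,Q(u)),
$$

where $Lw=(L_uu,\kappa\Delta\theta)$ and

$$
L_uu=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\qquad Q(u)=\tfrac\mu2|\nabla u+\nabla u^T|^2+\lambda(\operatorname{div}u)^2 .
$$

The constants satisfy $\mu,\kappa>0$ and $2\mu+3\lambda\ge0$, so that $Q\ge0$. The boundary conditions are those of [11].

**Assumption 2.1.** Problem (2.1) has a solution $y\in C^\infty([0,T]\times\overline\Omega)$ with $\rho>0$ and $\theta>0$.

This assumption is in force from now on. We abbreviate $F=(F_u,F_\theta)=-N(y)/\rho$.

## 3. Description of the numerical method

All substeps are solved exactly, and $y^0=y(0)$. The *classic* Strang splitting composes the Euler flow

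$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\rho\,\partial_tw+N(\rho,w)=0,\qquad u\cdot\nu|_{\partial\Omega}=0, \tag{3.1}
$$

and the viscous flow

$$
\partial_t\rho=0,\qquad \rho\,\partial_tw=\mathcal M(w),\qquad Bw=0, \tag{3.2}
$$

with step sizes $\tau/2,\tau,\tau/2$. Either flow may come first.

For the *modified* splitting, fix $\chi\in C^\infty(\overline\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\partial\Omega$, and put $\psi=1-\chi$. Let $N^n=N(y^n)$. For $g\in\{\rho,w,N\}$ and $n\ge1$, let $\delta g^n=(g^n-g^{n-1})/\tau$. Let $\delta g^0$ be the exact time derivative at $t=0$, which (2.1) expresses in terms of $y^0$. Define

$$
q_n(s)=\chi\big(N^n+s\,\delta N^n+\sigma(s)\,\delta\rho^n\delta w^n\big),\qquad
\sigma(s)=\begin{cases}s,&s<\tau/2,\\ s-\tau,&s>\tau/2.\end{cases} \tag{3.3}
$$

The last term compensates for freezing the density in the viscous flow. One step consists of three stages.

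1. Starting from $w^n$, solve
$$\rho^n\partial_sw=\mathcal M(w)-q_n(s),\qquad Bw=0,\qquad 0\le s\le\tau/2 .$$
Call the result $W=(U,\Theta)$.

2. Solve $\partial_s\hat\rho+\operatorname{div}(\hat\rho U)=0$ with $\hat\rho(0)=\rho^n$, and put $\hat q_n(s)=\chi N(\hat\rho(s),W)$. Starting from $(\rho^n,W)$, solve the Euler equations with this given source on $[0,\tau]$:
$$\partial_s\rho+\operatorname{div}(\rho u)=0,\qquad\rho\,\partial_sw+N(\rho,w)=\hat q_n(s),\qquad u\cdot\nu|_{\partial\Omega}=0. \tag{3.4}$$
Call the result $(\rho^{n+1},W^+)$.

3. Put $\bar q_n=\frac2\tau\int_0^\tau(\hat q_n-q_n)\,ds$. Starting from $W^+$, solve
$$\rho^{n+1}\partial_sw=\mathcal M(w)-q_n(s)-\bar q_n,\qquad Bw=0,\qquad\tau/2\le s\le\tau .$$
The result is $w^{n+1}$.

The time integrals of the three sources add up to zero. Where $\chi=1$, the pair $(\hat\rho,W)$ solves (3.4). For $\chi=0$ one would recover the classic scheme.

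## 4. Error analysis

Let $a$ be the symmetric form with $a(z,z)=\int Q(z_u)+\kappa|\nabla z_\theta|^2$, and let $\|z\|_a^2=\|z\|_0^2+a(z,z)$. This norm is equivalent to $\|z\|_1$ if $z_u$ vanishes on the wall. If $Bz=0$, elliptic regularity gives

$$\|z\|_{k+2}\le C(\|Lz\|_k+\|z\|_0).$$

We will freely use the Sobolev estimates

$$
\|fg\|_j\le C\|f\|_k\|g\|_j\quad(k=2,3,\ j\le k),\qquad \|[\partial^\alpha,f]\nabla g\|_0\le C\|f\|_3\|g\|_{|\alpha|}\quad(|\alpha|\le3). \tag{4.1}
$$

### 4.1. Classic Strang splitting

Since (3.1) need not have a smooth solution, we work with entropy solutions. In the variables $\mathbf u=(\rho,m,E)$, with $m=\rho u$ and $E=\rho\theta+\rho|u|^2/2$, system (3.1) takes the form $\partial_t\mathbf u+\operatorname{div}f(\mathbf u)=0$. It has the strictly convex entropy $\eta=-\rho\log(\theta\rho^{-R})$. The momentum component of $\eta'$ is $u/\theta$.

**Assumption 4.1.** The substeps of the classic scheme have solutions $y_\tau$ with values in a compact subset of $\{\rho>0,\theta>0\}$ that is independent of $\tau$. In the viscous substeps, $w_\tau$ is a weak solution in $C(L^2)\cap L^2(H^1)$. In each Euler substep, $\mathbf u_\tau$ is weakly continuous in time, and $\int\eta(\mathbf u_\tau)$ never exceeds its initial value. Moreover, the weak form of (3.1) holds for all Lipschitz test functions whose momentum component is tangential on the wall.

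A similar boundedness hypothesis is used in [1] for a finite volume method. We do not need Assumption 4.1 for the modified scheme.

We measure the error by the relative entropy of Dafermos [6]. For a smooth comparison state $\tilde y$ with $\tilde u|_{\partial\Omega}=0$, put $e=y_\tau-\tilde y$, $\Lambda(z)=z-1-\log z$, and

$$
\begin{aligned}
H&=\int\eta(\mathbf u_\tau)-\eta(\tilde{\mathbf u})-\eta'(\tilde{\mathbf u})(\mathbf u_\tau-\tilde{\mathbf u})\\
&=\int\rho_\tau\Big(\frac{|e_u|^2}{2\tilde\theta}+\Lambda\big(\theta_\tau/\tilde\theta\big)+R\Lambda\big(\tilde\rho/\rho_\tau\big)\Big).
\end{aligned}
$$

This quantity is equivalent to $\|e\|_0^2$. In an Euler substep starting at $t_*$, testing with $\eta'(\tilde{\mathbf u})$ gives the standard inequality

$$
H(t)\le H(t_*)+\int_{t_*}^t\Big(CH-\int\eta''(\tilde{\mathbf u})\,\mathbf r\cdot(\mathbf u_\tau-\tilde{\mathbf u})\Big)dt',\qquad \mathbf r=\partial_t\tilde{\mathbf u}+\operatorname{div}f(\tilde{\mathbf u}). \tag{4.2}
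$$

Here $C$ depends only on the Lipschitz norm of $\tilde y$ and on the ranges of $y_\tau$ and $\tilde y$. No boundary terms occur because $\tilde u$ vanishes on the wall.

To choose $\tilde y$, merge adjacent half steps of the same type. The Euler substeps and the viscous substeps then form two partitions of the time axis, shifted against each other by $\tau/2$. At each change of flow, the clock is set back by $\tau/2$. Let $t_c$ be the center of the current interval. The first and last substeps cover only one half of such an interval.

Let $d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to the wall near the wall. Put $\partial_d=\nabla d\cdot\nabla$ and $\ell=e^{-d/\sqrt\tau}$. Direct integration and Hardy's inequality give

$$
\|\ell\|_0\le C\tau^{1/4},\qquad\|d\ell\|_0\le C\tau^{3/4},\qquad\int\ell|z|\le C\tau^{3/4}\|\nabla z\|_0\quad(z\in H_0^1). \tag{4.3}
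$$

With

$$
\rho^\ell=\rho+\sqrt\tau\,\ell\,\frac{\partial_dp}{R\theta},\qquad F^\ell=\big((1-\ell)F_u,\ F_\theta\big),
$$

we define

$$
\tilde y(t)=\begin{cases}\big(\rho^\ell(t_c),\ w(t)-(t-t_c)F^\ell(t)\big)&\text{in a viscous substep},\\ \big(\rho^\ell(t),\ w(t_c)+(t-t_c)F^\ell(t_c)\big)&\text{in an Euler substep}.\end{cases}
$$

These functions match exactly at each change of flow. They are uniformly Lipschitz continuous and satisfy $|\tilde u|\le Cd$. At the grid points they equal $(\rho^\ell(t_n),w(t_n))$.

Let $\mathcal R$ denote any term bounded by $C\tau^{3/4}$ in $L^2$. Inserting $\tilde y$ into (3.2) and using (2.1), we find

$$
\begin{aligned}
\rho_\tau\partial_te_u-L_ue_u&=O(\ell+|e_\rho|)+\mathcal R,&\qquad e_u|_{\partial\Omega}&=0,\\
\rho_\tau\partial_te_\theta-\kappa\Delta e_\theta&=Q(e_u)+O(|\nabla e_u|+|e_\rho|)+\mathcal R,&\partial_\nu e_\theta|_{\partial\Omega}&=O(\tau).
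\end{aligned} \tag{4.4}
$$

In an Euler substep, $\nabla\tilde p=\nabla p-\ell\,\partial_dp\,\nabla d+\mathcal R$. Therefore

$$
\mathbf r=(0,g,0)+\mathcal R,\qquad g=\ell\,\big(\nabla p-\partial_dp\,\nabla d\big)(t_c). \tag{4.5}
$$

The purpose of the density layer is to make $g$ tangential on the wall.

**Theorem 4.2** (Convergence of the classic splitting). *Under Assumptions 2.1 and 4.1, the classic Strang splitting satisfies, for either order of the flows,*

$$\|y^n-y(t_n)\|_0\le C\tau^{3/4},\qquad 0\le t_n\le T.$$

*Proof.* In a viscous substep, test the two equations (4.4) with $e_u/\tilde\theta$ and $1/\tilde\theta-1/\theta_\tau$, respectively. The terms containing $Q(e_u)/\tilde\theta$ cancel. The gradient of the second test function is $\nabla e_\theta/\theta_\tau^2+O(|e_\theta|)$. With (4.3) and the trace inequality, we obtain

$$
H'+\int\Big(\frac{Q(e_u)}{\theta_\tau}+\frac{\kappa|\nabla e_\theta|^2}{\theta_\tau^2}\Big)\le C\big(H^{1/2}+\tau^{3/4}\big)\big(H^{1/2}+\|\nabla e_w\|_0\big).
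$$

Hence

$$H'+c\|\nabla e_u\|_0^2\le C(H+\tau^{3/2}). \tag{4.6}$$

Testing the first equation with $\partial_te_u$ gives $\frac d{dt}\int Q(e_u)\le C(H+\tau^{1/2})$ in the interior of the interval. By averaging, the final value $e_U$ of $e_u$ satisfies

$$
\tau\|\nabla e_U\|_0^2\le C\int\|\nabla e_u\|_0^2\,dt+C\tau^2\sup H+C\tau^{5/2}. \tag{4.7}
$$

In the subsequent Euler substep, put $\Psi=g/(\rho\theta)(t_c)$. By (4.5) and $|\tilde u|\le Cd$, the inner integral in (4.2) equals

$$\int\Psi\cdot(m_\tau-\tilde m)+O(\tau^{3/4}H^{1/2}).$$

At the start of the substep, $m_\tau-\tilde m=\rho_\tau e_U+e_\rho\tilde u$. So (4.3) bounds $\int\Psi\cdot(m_\tau-\tilde m)$ at that time by $C\tau^{3/4}(\|\nabla e_U\|_0+H^{1/2})$. Since $\Psi$ is tangential, it is an admissible test function, and $\|\nabla\Psi\|_0\le C\tau^{-1/4}$ gives

$$
\Big|\frac d{dt}\int\Psi\cdot(m_\tau-\tilde m)\Big|\le C\big(\tau^{-1/4}H^{1/2}+\tau^{1/2}\big).
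$$

Inserting these bounds into (4.2) yields, for any $\varepsilon>0$,

$$
\sup H\le(1+C\tau)H(t_*)+\varepsilon\tau\|\nabla e_U\|_0^2+C_\varepsilon\tau^{5/2}.
$$

For small $\varepsilon$, (4.7) shows that the middle term is absorbed by the dissipation in (4.6). If the scheme begins with an Euler substep, then $e_U=0$ in that substep. As $H(0)\le C\tau^{3/2}$, Gronwall's inequality gives $H\le C\tau^{3/2}$. Finally, $\|\rho^\ell-\rho\|_0\le C\tau^{3/4}$. ∎

### 4.2. Modified Strang splitting

We first construct smooth approximate solutions of the three stages. A tilde now marks a quantity formed from the exact solution. In particular, $\tilde q_n$ is (3.3) with exact values in place of numerical ones. In this construction, $O(\tau^j)$ holds in every Sobolev norm, and also after applying any power of $\tau\partial_s$ within a stage.

Define

$$
w^*(t,\sigma)=w(t+\sigma)-\sigma\psi F(t)+\tfrac{\sigma^2}2b(t),\qquad \rho b=\psi\big(\partial_tN(y)+\partial_t\rho\,\partial_tw\big)-\mathcal M'(w)(\psi F).
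$$

Near the wall $w^*(t,\sigma)=w(t+\sigma)$, so $Bw^*=0$. Taylor expansion in $\sigma$ and (2.1) show that, for $|\sigma|\le\tau/2$,

$$
\rho(t)\,\partial_\sigma w^*=\mathcal M(w^*)-\chi N(y(t+\sigma))-\chi\sigma\,(\partial_t\rho\,\partial_tw)(t)+O(\tau^2). \tag{4.8}
$$

Indeed, the terms of order zero cancel because $\rho F=-N(y)$, and those of order one cancel by the choice of $b$. Thus $w^*(t_n,s)$ solves the first stage, with coefficient $\rho(t_n)$ and correction $\tilde q_n$, up to a defect $O(\tau^2)$.

Put $\tilde W=w^*(t_n,\tau/2)$. In the next formulas, functions without an argument are evaluated at $t_n+\tau/2$. We have

$$
\tilde W=w-\tfrac\tau2\psi F+O(\tau^2),\qquad w^*(t_{n+1},-\tau/2)-\tilde W=\tau\psi F+O(\tau^3). \tag{4.9}
$$

Let $(\tilde\rho(s),\tilde w(s))$ be the exact solution of the second stage with data $(\rho(t_n),\tilde W)$. By Lemma 4.5 below, it exists and is uniformly smooth. At $s=\tau/2$ it equals $(\rho,w)+O(\tau^2)$. At the same time its source equals $\chi N(y)+h_n+O(\tau^2)$, where

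$$
h_n=\chi\big(N(\rho,w-\tfrac\tau2\psi F)-N(\rho,w)\big)=O(\tau).
$$

The function $h_n$ vanishes near the wall. The midpoint rule gives

$$
\tilde\rho(\tau)=\rho(t_{n+1})+O(\tau^3),\qquad\tilde w(\tau)=\tilde W+\tau\psi F+\tau h_n/\rho+O(\tau^3). \tag{4.10}
$$

It also shows that the corresponding value of $\bar q_n$ is $2h_n+O(\tau^2)$.

By (4.8), the function

$$
\tilde w^+(s)=w^*(t_{n+1},s-\tau)+2(\tau-s)h_n/\rho(t_{n+1})
$$

therefore solves the third stage, with coefficient $\rho(t_{n+1})$ and the corrections formed from exact values, up to a defect $O(\tau^2)$. It satisfies the boundary conditions and ends at $w(t_{n+1})$. By (4.9) and (4.10),

$$
\tilde w(\tau)-\tilde w^+(\tau/2)=O(\tau^3), \tag{4.11}
$$

and this difference vanishes near the wall.

The errors will be measured in the norms $|f|_k^2=\|f\|_k^2+\tau^2\|f\|_{k+2}^2$. Interpolation gives

$$
\tau^{1/2}\|f\|_{k+1}\le C|f|_k,\qquad |f|_1\le C\big(\|f\|_1+\tau^{1/2}|f|_2\big). \tag{4.12}
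$$

For a smooth function $g$ on a half step, let $\langle g\rangle=\max_{0\le i\le4}\sup_s\tau^i|\partial_s^ig(s)|_0$.

**Theorem 4.3** (Convergence of the modified splitting). *Under Assumption 2.1, there is $\tau_0>0$ such that the modified Strang splitting is well defined on $[0,T]$ for $\tau\le\tau_0$. The $y^n$ are smooth and have positive density and temperature. Moreover,*

$$
\|y^n-y(t_n)\|_1+\tau\|y^n-y(t_n)\|_3\le C\tau^2,\qquad0\le t_n\le T .
$$

*The constants $C$ and $\tau_0$ depend only on the exact solution, $\Omega$, $T$, $\chi$, and the physical parameters.*

The proof uses two stability results, Lemmas 4.4 and 4.5, which are established in section 4.3.

*Proof.* Let $e_r^n=\log\rho^n-\log\rho(t_n)$ and $e_w^n=w^n-w(t_n)$. Put

$$
X_n=|e_r^n|_1^2+|e_w^n|_1^2,\qquad Y_n=X_n+X_{n-1}+\tau^4,\qquad X_{-1}=0 .
$$

Assume inductively that $y^j$ is smooth, $Bw^j=0$, and $X_j\le\tau^{7/2}$ for $j\le n$. The errors are then $O(\tau^{5/4})$ in $H^2$ and $O(\tau^{3/4})$ in $H^3$. The constants below do not depend on this assumption once $\tau$ is small.

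*First stage.* Since $N$ is a first-order operator, (4.1) gives $|N^j-N(y(t_j))|_0\le CX_j^{1/2}$. In (3.3), each division by $\tau$ is offset by a factor $s$ or $\sigma$, with one exception: the product of two error quotients. In that product, the remaining quotient is $O(\tau^{1/4})$ in $H^2$. Hence $\langle q_n-\tilde q_n\rangle^2\le CY_n$.

We apply Lemma 4.4 with the comparison function $w^*(t_n,s)$. Its residual is

$$g=\tilde q_n-q_n-(\rho^n-\rho(t_n))\partial_sw^*+O(\tau^2),$$

so $\langle g\rangle^2\le CY_n$. For $e_W=W-\tilde W$ we obtain

$$
\|e_W\|_a^2+c\tau|e_W|_2^2\le\|e_w^n\|_a^2+C\tau Y_n. \tag{4.13}
$$

In particular, $|e_W|_1^2+\tau|e_W|_2^2\le CY_n$ and $\|e_W\|_4\le C\tau^{1/4}$.

*Second stage.* Lemma 4.5 is now applicable. Estimate (4.20) for $k=1,3$, together with (4.10), gives

$$
|e_r^{n+1}|_1^2\le|e_r^n|_1^2+C\tau Y_n+C\tau|e_W|_2^2. \tag{4.14}
$$

Write $W^+-\tilde w^+(\tau/2)=e_W+J$. The function $J$ vanishes near the wall. By (4.19), (4.11), and (4.12),

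$$\|J\|_k\le C\tau^{1-k/2}Y_n^{1/2},\qquad k=0,1,2 .$$

Since $a(e_W,J)=-\int Le_W\cdot J$, it follows that

$$
\|e_W+J\|_a^2\le\|e_W\|_a^2+C\tau|e_W|_2Y_n^{1/2}+C\tau Y_n. \tag{4.15}
$$

*Third stage.* By (4.18) and the bounds on $e_W$, the errors in $\hat q_n$, $\bar q_n$, and $\rho^{n+1}$ are at most $CY_n^{1/2}$ in the norm $|\cdot|_0$. Also, $\|e_W+J\|_2\le C\tau^{5/4}$. Thus Lemma 4.4 applies to $\tilde w^+$, again with $\langle g\rangle^2\le CY_n$. Combining it with (4.13), (4.15), and Young's inequality, we get

$$
\|e_w^{n+1}\|_a^2+c\tau\big(|e_W|_2^2+|e_w^{n+1}|_2^2\big)\le\|e_w^n\|_a^2+C\tau Y_n. \tag{4.16}
$$

Sum (4.16) over all steps up to $n$, and use the result to bound the last term in the sum of (4.14). With (4.12), this yields

$$X_{n+1}\le C\tau\sum_{j\le n}(X_j+\tau^4).$$

Gronwall's inequality gives $X_{n+1}\le C\tau^4$. For small $\tau$, this closes the induction and implies positivity. ∎

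### 4.3. Stability of the substeps

The viscous stages are triangular: a linear equation for $u$ is followed by a linear equation for $\theta$. For smooth initial values satisfying $Bw=0$, their solutions lie in $H^1(L^2)\cap L^2(H^2)$ and are smooth for $s>0$.

**Lemma 4.4.** *Let $\rho$ be smooth with $\|\rho\|_3\le M$ and $\rho\ge1/M$. Let $w$ solve $\rho\,\partial_sw=\mathcal M(w)+f$, $Bw=0$ on $[0,\tau/2]$, where $f$ and $w(0)$ are smooth and $Bw(0)=0$. Let $\tilde w$ satisfy $B\tilde w=0$ and have all derivatives bounded independently of $\tau$. Put $z=w-\tilde w$ and $g=f+\mathcal M(\tilde w)-\rho\,\partial_s\tilde w$. If $\|z(0)\|_2+\langle g\rangle\le\tau$, then*

$$
\|z(\tau/2)\|_a^2+c\tau|z(\tau/2)|_2^2\le(1+C\tau)\|z(0)\|_a^2+C\tau\langle g\rangle^2 .
$$

*Proof.* We have $\rho\,\partial_sz-Lz=G$, where $G=g+(0,Q(u)-Q(\tilde u))$. The $L^2$ estimate for $\partial_sz_u$ and elliptic regularity give

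$$\|\partial_sz_u\|_0+\|z_u\|_2\le C(\|z(0)\|_2+\langle g\rangle)\le C\tau .$$

Consequently, $\|G\|_0\le C(\langle g\rangle+\|z\|_1+\tau\|z\|_2)$. Testing with $\partial_sz$ and using elliptic regularity, we find

$$
\tfrac d{ds}\|z\|_a^2+c\big(\|\partial_sz\|_0^2+\|z\|_2^2\big)\le C\big(\|z\|_a^2+\|G\|_0^2\big). \tag{4.17}
$$

This proves the assertion with $|z(\tau/2)|_2^2$ replaced by

$$\mathsf D^2=\tau^{-1}\int_0^{\tau/2}\big(\|\partial_sz\|_0^2+\|z\|_2^2\big)\,ds.$$

It remains to show that $|z(\tau/2)|_2\le C(\mathsf D+\langle g\rangle)$.

Apply (4.17) successively to $\zeta\,\partial_s^iz$ for $i=1,2,\dots$, where $\zeta$ is a cut-off in time that vanishes near $s=0$ and satisfies $|\zeta'|\le C/\tau$. On nested intervals ending at $\tau/2$, this gives

$$
\tau^{2i-1}\int\big(\|\partial_s^{i+1}z\|_0^2+\|\partial_s^iz\|_2^2\big)\,ds\le C\mathsf D^2+C\max_{l\le i}\sup\tau^{2l}\|\partial_s^lG\|_0^2 .
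$$

Use the Sobolev inequality in time and $H^4$ elliptic regularity. For fixed $0<\alpha<\alpha'<1/2$, we obtain

$$
\sup_{[\alpha'\tau,\tau/2]}\tau^j|\partial_s^jz|_2\le C\mathsf D+C\max_{i\le j+2}\sup_{[\alpha\tau,\tau/2]}\tau^i|\partial_s^iG|_0 .
$$

This estimate holds for $z_u$ and $z_\theta$ separately.

Apply it first to $z_u$, with $j\le2$. On $[\tau/4,\tau/2]$, it bounds $\tau^j|\partial_s^jz_u|_2$ both by $C(\mathsf D+\langle g\rangle)$ and by $C\tau$. In particular, $\tau^j\|\partial_s^jz_u\|_3\le C$. By (4.1),

$$\tau^i|\partial_s^i(Q(u)-Q(\tilde u))|_0\le C(\mathsf D+\langle g\rangle),\qquad i\le2,$$

on this interval. A second application, to $z_\theta$ with $j=0$, completes the proof. ∎

The next lemma is the central one. Estimate (4.20) says that the density error grows by at most a factor $1+C\tau$, without loss of derivatives.

**Lemma 4.5.** *Consider the second stage with smooth data $(e^{r_0},W)$ and $(e^{\tilde r_0},\tilde W)$, where $U=\tilde U=0$ on the wall. Suppose that $\tilde r_0$, $\tilde U$, and $\log\tilde\Theta$ are bounded in every Sobolev norm, independently of $\tau$. Put $e_0=r_0-\tilde r_0$ and $e_W=W-\tilde W$, and suppose that $\|e_0\|_3+\|e_W\|_4\le\tau^{1/8}$.*

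*Then both problems have unique smooth solutions on $[0,\tau]$. Each agrees with its pair $(\hat\rho,W)$ in a fixed neighborhood of the wall, and the solution with data $(e^{\tilde r_0},\tilde W)$ is uniformly smooth. Let $\xi$ and $\hat\xi$ be the differences of the two values of $\log\rho$ and of $\log\hat\rho$, respectively. For $k=1,2,3$ and $0\le s\le\tau$,*

$$
\|\xi(s)\|_k+\|\hat\xi(s)\|_k\le C\big(\|e_0\|_k+\tau\|e_W\|_{k+1}\big), \tag{4.18}
$$

$$
\|w(s)-\tilde w(s)-e_W\|_{k-1}\le C\tau\big(\|e_0\|_k+\|e_W\|_k+\tau\|e_W\|_{k+1}\big), \tag{4.19}
$$

$$
\|\xi(\tau)\|_k^2\le(1+C\tau)\|e_0\|_k^2+C\tau\|e_W\|_{k+1}^2. \tag{4.20}
$$

*Proof. Step 1: local existence.* Put

$$r=\log\rho,\quad \hat r=\log\hat\rho,\quad v=u-U,\quad\varphi=\log(\theta/\Theta),\quad\beta=\hat\rho/\rho,$$

and let $Z=\partial_s+U\cdot\nabla$ and $D=Z+v\cdot\nabla$. The equations become

$$
\begin{aligned}
Z\hat r&=-\operatorname{div}U,\\
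Dr+\operatorname{div}v&=-\operatorname{div}U,\\
Dv+R\theta\nabla(r+\varphi)-\chi R\beta\Theta\nabla\hat r&=-u\cdot\nabla U-Re^{\varphi}\nabla\Theta+\chi\beta(U\cdot\nabla U+R\nabla\Theta),\\
D\varphi+R\operatorname{div}v&=-\frac{u\cdot\nabla\Theta}\Theta-R\operatorname{div}U+\frac{\chi\beta}\theta(U\cdot\nabla\Theta+R\Theta\operatorname{div}U).
\end{aligned} \tag{4.21}
$$

The first equation has a smooth solution, uniformly bounded in $H^3$.

The vector $z=(r-\hat r,v,\varphi)$ satisfies a system

$$\partial_sz+\sum_jA_j(s,x,z)\partial_jz=h(s,x,z),\qquad z(0)=0 .$$

It is symmetrized by $\operatorname{diag}(1,(R\theta)^{-1}I,R^{-1})$, and $h(s,x,0)=0$ wherever $\psi=0$. Extend $\hat r$, $U$, and $\log\Theta$ to compactly supported functions on $\mathbb R^3$ by a fixed Sobolev extension operator, and extend $\psi$ by zero.

We use the classical theorem on symmetrizable systems with smooth coefficients ([13], [15, Chap. 2], [5, Chap. 10]). The Cauchy problem has a unique smooth local solution, which continues as long as its $W^{1,\infty}$ norm stays bounded. For coefficients bounded with all derivatives, the existence time and all Sobolev bounds are uniform. The last statement gives the uniform smoothness of the tilde solution.

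We can write the system as a linear one, with principal part $A_j(s,x,0)$, a bounded zero-order term, and source $h(s,x,0)$. Its propagation speed is at most $\sup(|U|+\sqrt{\gamma R\Theta})\le C$. Hence $z(s)$ is supported within distance $Cs$ of $\operatorname{supp}\psi$. For small $\tau$, it vanishes outside a fixed compact subset of $\Omega$, and its restriction solves (3.4). Uniqueness for (3.4) follows from the usual $L^2$ estimate.

From now on, we work on a subinterval of $[0,\tau]$ on which $\|z-\tilde z\|_3\le1$. There, $(\hat r,r,v,\varphi)$ is bounded in $H^3$, and its time derivative is bounded in $H^2$. The functions $v$ and $b=R(\beta\Theta-\theta)$ vanish at $s=0$. Therefore

$$
\|v\|_2+\|b\|_2\le C\tau,\qquad\|(v,b,\theta)\|_3+\|\partial_s(v,b,\theta)\|_2\le C. \tag{4.22}
$$

*Step 2: an estimate without loss of derivatives.* Let $K=v-\tilde v$ and $\phi=\varphi-\tilde\varphi$, and put

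$$
P=\xi+\phi-\chi\hat\xi,\qquad\Sigma=R\xi-\phi,\qquad X=(\hat\xi,\Sigma,P,K).
$$

Then

$$\gamma\xi=P+\chi\hat\xi+\Sigma,\qquad X(0)=(e_0,Re_0,\psi e_0,0). \tag{4.23}$$

Subtract the two systems (4.21), keeping the coefficients without tilde on the left. This gives

$$
\begin{aligned}
Z\hat\xi&=f_1,&\qquad DP+\gamma\operatorname{div}K+\chi v\cdot\nabla\hat\xi&=f_3,\\
D\Sigma&=f_2,&DK+R\theta\nabla P-\chi b\nabla\hat\xi&=f_4 .
\end{aligned} \tag{4.24}
$$

In the $f_i$, differences of coefficients multiply only derivatives of the smooth tilde solution, and the right-hand sides of (4.21) contain no derivatives of the unknowns. Thus (4.1) yields

$$\|f_i\|_k\le C\mathsf N_k,\qquad \mathsf N_k:=\|X\|_k+\|e_W\|_{k+1},\qquad 0\le k\le3 .$$

The terms with $\nabla\hat\xi$ prevent a direct energy estimate. However, $Z\hat\xi$ is as regular as $\hat\xi$. We exploit this by introducing

$$
\Pi=\gamma\operatorname{div}K+v\cdot\nabla P+\chi v\cdot\nabla\hat\xi,\qquad\Gamma=\nabla P+\frac{v\cdot\nabla K-\chi b\nabla\hat\xi}{R\theta},\qquad\omega=\operatorname{curl}K .
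$$

In these terms, $ZP=f_3-\Pi$ and $ZK=f_4-R\theta\Gamma$. Apply $Z$ to $\Pi$ and $\Gamma$, and substitute these two identities and $Z\hat\xi=f_1$. Also take the curl of the last equation in (4.24). The result is

$$
D\Pi+\gamma R\theta\operatorname{div}\Gamma=f_5,\qquad D\Gamma+\nabla\Pi=f_6,\qquad D\omega=f_7. \tag{4.25}
$$

Each term of $f_5,f_6,f_7$ is a first derivative of $X$, or at most a first derivative of $f_1,f_3,f_4$, multiplied by a coefficient bounded in $H^2$. These coefficients are built from $U,u,v,b,\theta,\chi$ and their first derivatives in space and time. Hence $\|(f_5,f_6,f_7)\|_{k-1}\le C\mathsf N_k$ for $k=1,2,3$.

The functions $P,K,\Pi,\Gamma,\omega$ vanish near the wall. So $\|K\|_k\le C\|(\operatorname{div}K,\omega)\|_{k-1}$, and (4.22) shows that $\|X\|_k$ is equivalent to

$$
\|\hat\xi\|_k+\|\Sigma\|_k+\|P\|_0+\|(\Pi,\Gamma,\omega)\|_{k-1}.
$$

The first two equations of (4.25) are symmetric hyperbolic with energy density $|\Gamma|^2+\Pi^2/(\gamma R\theta)$. The equations for $\hat\xi,\Sigma,\omega$ are transport equations whose velocities vanish on the wall. Finally, $\|\partial_sP\|_0\le C\mathsf N_1$. The standard energy estimates, with the commutator bound (4.1), give

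$$
\|X(s)\|_k\le C\big(\|e_0\|_k+\tau\|e_W\|_{k+1}\big).
$$

For $k=3$, this improves the provisional bound to $\|z-\tilde z\|_3\le C\tau^{1/8}$. The solution therefore exists on $[0,\tau]$, and (4.18) holds. Subtracting the two equations (3.4) gives $\|\partial_s(w-\tilde w)\|_{k-1}\le C(\|X\|_k+\|e_W\|_k)$, which proves (4.19).

*Step 3: the sharp constant.* Put $\mathsf m=\|e_0\|_k+\|e_W\|_{k+1}$, so that $\mathsf N_k\le C\mathsf m$. Since $\|\partial_s(\xi,\hat\xi)\|_{k-1}\le C\mathsf m$, we have

$$\|\xi(\tau)\|_{k-1}^2\le\|e_0\|_{k-1}^2+C\tau\mathsf m^2 .$$

It remains to consider $\partial\nabla\xi$, where $\partial$ is a derivative of order $k-1$. Define

$$
A_0=\partial\nabla e_0,\qquad\Upsilon=[\partial\nabla,\psi]e_0,\qquad G=\partial\Gamma-\Upsilon,\qquad\pi=\partial\Pi .
$$

The function $\Upsilon$ is independent of $s$, vanishes near the wall, and satisfies $\|\Upsilon\|_1\le C\mathsf m$. So $(\pi,G)$ solves the first two equations of (4.25) with right-hand sides $O(\mathsf m)$ in $L^2$. Its initial value is $(0,\psi A_0)$. Moreover, (4.22) and (4.23) give

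$$
\gamma\,\partial\nabla\xi=G+\chi\,\partial\nabla\hat\xi+\partial\nabla\Sigma+O(\tau\mathsf m)\quad\text{in }L^2, \tag{4.26}
$$

where we used $[\partial\nabla,\chi]\hat\xi=-\Upsilon+O(\tau\mathsf m)$.

Let $\mathcal E=|G|^2+\pi^2/(\gamma R\theta)$. It satisfies

$$
\partial_s\mathcal E+\operatorname{div}(u\mathcal E+2\pi G)\le C\mathcal E+f\mathcal E^{1/2},\qquad\|f\|_0\le C\mathsf m .
$$

For $I_j=\int\mathcal E\,(\psi+\tau)^{-j}$, this implies

$$
I_2'\le C\tau^{-1}\big(I_2+\mathsf mI_2^{1/2}\big),\qquad I_1'\le C\big(I_2+\mathsf mI_2^{1/2}\big).
$$

As $I_2(0)\le\|A_0\|_0^2$, the first inequality gives $I_2\le C\mathsf m^2$ on $[0,\tau]$. The second then gives

$$I_1(\tau)\le\int\psi|A_0|^2+C\tau\mathsf m^2 .$$

The transport equations in (4.24) yield, at $s=\tau$,

$$
\int\chi|\partial\nabla\hat\xi|^2\le\int\chi|A_0|^2+C\tau\mathsf m^2,\qquad R^{-1}\|\partial\nabla\Sigma\|_0^2\le R\|A_0\|_0^2+C\tau\mathsf m^2 .
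$$

The weights $\psi+\tau$, $\chi$, and $R$ add up to $\gamma+\tau$. By the Cauchy–Schwarz inequality,

$$
|G+\chi\,\partial\nabla\hat\xi+\partial\nabla\Sigma|^2\le(\gamma+\tau)\Big(\frac{|G|^2}{\psi+\tau}+\chi|\partial\nabla\hat\xi|^2+\frac{|\partial\nabla\Sigma|^2}R\Big).
$$

The integral of the bracket is at most $\gamma\|A_0\|_0^2+C\tau\mathsf m^2$. Hence (4.26) gives

$$\|\partial\nabla\xi(\tau)\|_0^2\le\|A_0\|_0^2+C\tau\mathsf m^2 .$$

Summation over $\partial$ proves (4.20). ∎

### 4.4. Sharpness of the fractional order

We return to the classic scheme and the notation of section 4.1.

**Theorem 4.6** (Order reduction). *Let Assumptions 2.1 and 4.1 hold, and suppose that $\partial_\nu p$ does not vanish identically on $[0,T]\times\partial\Omega$. Then, for either order of the flows and all sufficiently small $\tau$,*

$$\max_{0\le t_n\le T}\|y^n-y(t_n)\|_0\ge c\tau^{3/4}.$$

Since $\partial_\nu\theta=0$, the hypothesis holds whenever $\partial_\nu\rho(0)$ is nonzero somewhere on the wall. The compatibility conditions of (2.1) do not exclude this. They can be solved recursively for $\partial_\nu^{2j}u(0)$ and $\partial_\nu^{2j+1}\theta(0)$, and so place no restriction on $\rho(0)$.

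*Proof.* Let $\varepsilon=\tau+\max_n\|y^n-y(t_n)\|_0$. In the step starting at $t_n$, use the stationary comparison state $\tilde y=y(t_n)$. Its residuals are bounded. So (4.2) and the computation leading to (4.6) show that $H^{1/2}\le C\varepsilon$ throughout the three substeps. Consequently,

$$\|y_\tau(t)-y(t)\|_0\le C\varepsilon$$

in all merged substeps.

Choose a smooth $\zeta(t,x)\ge0$ that is positive at some point of $(0,T)\times\partial\Omega$. We take its support in a small neighborhood of that point, on which $\partial_dp$ has a strict sign. For $0\le\sigma\le1$ and $\varsigma\ge0$, define

$$
A(\sigma,\varsigma)=\zeta\,\varsigma\,b^{-3/2}e^{-\varsigma^2/(4b)},\qquad b=1+\alpha(1-\sigma),\qquad\alpha=\frac{2\mu+\lambda}{\rho(t,x)},
$$

with $(t,x)$ as parameters. Then

$$\partial_\sigma A+\alpha\,\partial_\varsigma^2A=0,\qquad A(\sigma,0)=0,\qquad\int_0^\infty A\,d\varsigma=2\zeta b^{-1/2}.$$

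Now let $\sigma$ be the elapsed fraction of the current merged substep, and put $\varsigma=d/\sqrt\tau$. In the viscous substeps we use the test function $\Phi^V=A(\sigma,\varsigma)\nabla d$. In the Euler substeps we use

$$
\Phi^E=\big((1-\sigma)A(1,\varsigma)+\sigma A(0,\varsigma)\big)\nabla d,\qquad\phi=\tau^{-1/2}\int_\varsigma^\infty\big(A(0,\varsigma')-A(1,\varsigma')\big)\,d\varsigma'.
$$

Both vector fields vanish on the wall. They satisfy $|\Phi|\le C\ell$ and $|\partial_t\Phi|\le C\tau^{-1}\ell$. By construction, the terms of size $\tau^{-1}$ cancel in the adjoint equations, so that

$$
|\nabla\Phi^E|+|\partial_t\phi|+|\partial_t\Phi^E+\nabla\phi|+|\rho\,\partial_t\Phi^V+L_u\Phi^V|\le C\tau^{-1/2}\ell .
$$

Subtract (2.1) from the weak forms of (3.1) and (3.2). Using (4.3) and $|\partial_tu|\le Cd$, we obtain

$$
\begin{aligned}
\frac d{dt}\int\big((m_\tau-m)\cdot\Phi^E+(\rho_\tau-\rho)\phi\big)&=-\int L_uu\cdot\Phi^E+O(\tau^{-1/4}\varepsilon),\\
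\frac d{dt}\int\rho_\tau(u_\tau-u)\cdot\Phi^V&=\int L_uu\cdot\Phi^V+O(\tau^{-1/4}\varepsilon+\tau^{-1}\varepsilon^2+\tau).
\end{aligned} \tag{4.27}
$$

The quadratic term comes from $(\rho_\tau-\rho)(u_\tau-u)\cdot\partial_t\Phi^V$.

We integrate (4.27) and sum over all substeps. The terms containing $\phi$ telescope, because the density is continuous from one Euler substep to the next.

The profiles of $\Phi^V$ and $\Phi^E$ agree at each change of flow. There, the two momentum functionals differ for two reasons. The term $\int(\rho_\tau-\rho)u\cdot\Phi$ is $O(\tau^{3/4}\varepsilon)$. Resetting the clock by $\tau/2$ contributes $O(\tau^{5/4}\varepsilon+\tau^2)$, since $u$, $m$, and their time derivatives are $O(d)$. There are $O(\tau^{-1})$ changes of flow. Hence

$$
\Big|\int_0^T\!\!\int_\Omega L_uu\cdot(\Phi^V-\Phi^E)\Big|\le C\big(\tau^{-1/4}\varepsilon+\tau^{-1}\varepsilon^2+\tau\big). \tag{4.28}
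$$

On the wall, (2.1) gives $L_uu=\nabla p$. Pass to normal coordinates and average over $\sigma$ in each substep. With $z=\sqrt{1+\alpha}>1$, we have

$$
2\int_0^1b^{-1/2}\,d\sigma-\Big(1+\frac1z\Big)=-\frac{(z-1)^2}{z(z+1)} .
$$

So the integral in (4.28) equals

$$
-\sqrt\tau\int_0^T\!\!\int_{\partial\Omega}\zeta\,\partial_dp\,\frac{(z-1)^2}{z(z+1)}\,dS\,dt+O(\tau).
$$

The coefficient of $\sqrt\tau$ is nonzero. Thus (4.28) forces $\varepsilon\ge c\tau^{3/4}$. Since $\tau=o(\tau^{3/4})$, the assertion follows. ∎

## 5. Implementation

The modified scheme uses the same two solvers as the classic one. Both receive a force density and a heat source that are known before the respective stage begins.

The only additional evolution problem is the linear continuity equation for $\hat\rho$. As the velocity $U$ is bounded, it has to be solved only within distance $C\tau$ of the support of $\chi$. The previous time level is needed only next to that support as well. No boundary value problem has to be solved to compute the correction.

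The density is changed only by the continuity equation in (3.4), so mass is conserved exactly. We do not claim exact conservation of total energy or a minimum entropy principle for the modified scheme.

## 6. Conclusion

For compressible flow with no-slip walls, the classic hyperbolic-parabolic Strang splitting is generically of order exactly 3/4 in $L^2$, provided that its substeps satisfy Assumption 4.1. A correction confined to a strip along the wall makes every substep well posed and gives order two in $H^1$ without that assumption.

These results concern the time splitting with exact substeps, for a smooth solution and fixed viscosity, heat conductivity, and strip width. Fully discrete estimates and bounds uniform in the Reynolds number are not addressed here.
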